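\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prob}[theo]{Problem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On the existence of the Hettmansperger--Randles median}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hettmansperger--Randles median is defined by two equations: after an affine
change of variables, the spatial signs of the data must have mean zero and a
scalar second moment. We settle the existence problem for these equations.
Using Brouwer's fixed point theorem, we solve them for every atomless
distribution on $\R^p$ that gives mass less than $k/p$ to each proper affine
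subspace of dimension $k\ge1$. This bound is sharp. They are also solvable for any
$n>2p$ points in general position, provided that an observation lying at the
center may take any vector of the unit ball as its sign. For samples from a
density locally bounded away from zero, and $p\ge3$, this proviso is unnecessary
with probability tending to one. It cannot be dropped: for every $p\ge2$ and all
large $n$ there is an open set of samples for which the estimator, as usually
defined, does not exist.
\end{abstract}

\section{Introduction}
The median of a continuous distribution on the line is a point about which the
signs of the observations average to zero. In $\R^p$, $p\ge2$, the sign of
$z\ne0$ is the unit vector $z/\|z\|$, and the same requirement defines the spatial
median. The spatial median is not affine equivariant. To repair this, one
standardizes the data so that their signs are also isotropic. Thus, given a
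probability measure $P$ on $\R^p$, one seeks a vector $\mu$ and a positive definite
matrix $V$ such that
\begin{equation}\label{HR}
\int u\,dP=0,\qquad \int uu^\top dP=\frac1p I,\qquad
u(x)=\frac{V^{-1/2}(x-\mu)}{\|V^{-1/2}(x-\mu)\|}.
\end{equation}
This system was considered by Tyler \cite{Tyl87} and developed by Hettmansperger
and Randles \cite{HR02}. The vector $\mu$ is the Hettmansperger--Randles median, a
standard affine equivariant estimator in nonparametric multivariate analysis
\cite{Oja10}.

Each of the two equations is well understood when the other unknown is fixed. For
fixed $V$ the spatial median exists, and it is unique unless $P$ is carried by a
line \cite{MD87}. For fixed $\mu$ with $P(\{\mu\})=0$, the second equation has a
solution, unique up to a scalar, if every proper $k$-dimensional affine subspace
through $\mu$, $k\ge1$, has mass less than $k/p$ \cite{Tyl87,KT88,DT05}. This
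solves \eqref{HR} for centrally symmetric densities. Joint equations for location
and scatter with regular weight functions were solved by Maronna \cite{Mar76} and
Huber \cite[Chapter 8]{Hub81}, using fixed point arguments, and by Kent and Tyler
\cite{KT91}. These theorems do not cover \eqref{HR}, whose weights are singular at
$x=\mu$. The lack of an existence proof for \eqref{HR} is recorded in
\cite{Oja10,TO16}, and to our knowledge none has been published since.

To state the problem for samples we must say what happens when $\mu$ is an
observation. Denote by $\cS$ the space of real symmetric $p\times p$ matrices of
trace zero, with the Frobenius inner product and norm. We normalize $\det V=1$,
write $V=e^{2L}$ with $L\in\cS$, and put $\theta=(\mu,L)$. Let $u(x;\theta)$ be the
vector in \eqref{HR} for $x\ne\mu$, and let $u(\mu;\theta)=0$. Define
\[
M(v)=vv^\top-\frac{\|v\|^2}{p}I\in\cS,\qquad
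F_P(\theta)=\Bigl(\int u(x;\theta)\,dP,\ \int M(u(x;\theta))\,dP\Bigr).
\]
Note that $\|M(v)\|\le\|v\|^2$. Let $w=P(\{\mu\})$. We call $\theta$
\begin{enumerate}
\item an \emph{exact solution} if $w=0$ and $F_P(\theta)=0$;
\item a \emph{classical solution} if $F_P(\theta)+w\,(v,0)=0$ for some $\|v\|\le1$;
\item a \emph{relaxed solution} if $F_P(\theta)+w\,(v,M(v))=0$ for some $\|v\|\le1$.
\end{enumerate}
The three notions are affine equivariant, and they coincide when $w=0$. A classical
solution is the estimator in its usual meaning: $\mu$ is a spatial median of the
standardized data, and $V$ is Tyler's matrix of the observations different from
$\mu$. This includes the solutions obtained by setting the sign of $0$ equal to
$0$. In a relaxed solution the sign of $0$ is a subgradient $v$ of the norm, and
the same $v$ is used in both equations. A solution for a sample $x_1,\dots,x_n$
means a solution for its empirical measure.

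\begin{prob}\label{problem}
Does \eqref{HR} have a solution for every distribution with a density? Does it have
one for every sufficiently large sample in general position?
\end{prob}

We show that the answer to the first question is yes, with no assumption on
symmetry or moments. The answer to the second is no for classical solutions and
yes for relaxed ones. We do not address uniqueness, or the convergence of the
algorithm of \cite{HR02}.

In \S\ref{sec:prelim} we prove two estimates that control the equations for large
$\mu$ and for large $L$. In \S\ref{sec:exist} we combine them with Brouwer's theorem
to obtain relaxed solutions, and we examine the hypotheses. In \S\ref{sec:random} we
prove that the sample solutions approach the solutions for the underlying
distribution, and that they are exact with high probability. In \S\ref{sec:non} we
construct open sets of samples without a classical solution.

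\section{Preliminary results on spatial signs}\label{sec:prelim}
Throughout, $p\ge2$. Our hypothesis on $P$ is Tyler's condition, imposed at every
center:
\begin{equation}\label{T}
P(S)<\frac kp\quad\text{for every affine subspace $S$ of dimension }k,\quad 1\le k\le p-1 .
\end{equation}
Let $\eps>0$. A Borel map $\psi$ from $\R^p$ to its closed unit ball is called an
\emph{$\eps$-sign at $\theta$} if $\psi(x)$ is a nonnegative multiple of
$u(x;\theta)$ for all $x\ne\mu$, and $\psi(x)=u(x;\theta)$ for $\|x-\mu\|\ge\eps$.
In particular $u(\cdot\,;\theta)$ is an $\eps$-sign for every $\eps$.

\begin{lemma}\label{loc}
Let $\psi$ be a $1$-sign at $\theta=(\mu,L)$, where $\mu\ne0$. Put
$a=e^L\mu/\|e^L\mu\|$ and $\eta=P(\|x\|\ge\|\mu\|-1)$. Then
\[
a^\top\!\int\psi\,dP\le\frac{(2p+1)\eta-1}{p}+\Bigl\|\int M(\psi)\,dP\Bigr\|.
\]
\end{lemma}
\begin{proof}
Let $t(x)=a^\top\psi(x)\in[-1,1]$. If $\|x\|<\|\mu\|$ then
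$(e^L\mu)^\top e^{-L}(x-\mu)=\mu^\top(x-\mu)<0$, so $t(x)\le0$ and
$t(x)+t(x)^2\le0$. Hence $\int(t+t^2)\,dP\le2\eta$. Since $\|\psi(x)\|=1$ for
$\|x\|<\|\mu\|-1$, we also have
\[
\int t^2dP=\frac1p\int\|\psi\|^2dP+a^\top\Bigl(\int M(\psi)\,dP\Bigr)a
\ge\frac{1-\eta}p-\Bigl\|\int M(\psi)\,dP\Bigr\|.
\]
Subtracting gives the lemma.
\end{proof}

The bound in Lemma \ref{loc} does not depend on $L$, which is what allows the two
equations to be treated together. The next lemma adapts the coercivity argument for
Tyler's matrix \cite{KT88,DT05} to a moving center.

\begin{lemma}\label{shape}
Assume that $P$ satisfies \eqref{T} and that $P_j\to P$ weakly. Let
$\theta_j=(\mu_j,L_j)$, with $\mu_j$ bounded and $\|L_j\|\to\infty$. Let $\psi_j$ be
an $\eps_j$-sign at $\theta_j$, where $\eps_j\to0$. Then
\[
\limsup_{j\to\infty}\Bigl\langle\frac{L_j}{\|L_j\|},\int M(\psi_j)\,dP_j\Bigr\rangle<0 .
\]
\end{lemma}
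\begin{proof}
Let $\lambda_{j1}\ge\dots\ge\lambda_{jp}$ be the eigenvalues of $L_j$. Fix a
corresponding orthonormal eigenbasis, and let $\Pi_{jk}$ be the orthogonal projection
onto its first $k$ vectors. Put
$\gamma_{jk}=(\lambda_{jk}-\lambda_{j,k+1})/\|L_j\|\in[0,2]$. As $L_j$ has trace zero,
$L_j/\|L_j\|=\sum_{k=1}^{p-1}\gamma_{jk}(\Pi_{jk}-\frac kpI)$. So the inner product in
the statement equals
\begin{equation}\label{sum}
\sum_{k=1}^{p-1}\gamma_{jk}\int g_{jk}\,dP_j,\qquad
g_{jk}=\|\Pi_{jk}\psi_j\|^2-\frac kp\|\psi_j\|^2\in\Bigl[-\frac kp,1-\frac kp\Bigr].
\end{equation}
Pass to a subsequence along which \eqref{sum} tends to its upper limit, and
$\mu_j\to\mu$, $\Pi_{jk}\to\Pi_k$, $\gamma_{jk}\to\gamma_k\ge0$. Not all $\gamma_k$
vanish, and the terms with $\gamma_k=0$ tend to zero.

Suppose that $\gamma_k>0$, and let $S=\mu+\Pi_k\R^p$. Then
$\lambda_{jk}-\lambda_{j,k+1}\to\infty$. If $(I-\Pi_{jk})(x-\mu_j)\neq0$ then
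\[
\|\Pi_{jk}u(x;\theta_j)\|\le e^{-(\lambda_{jk}-\lambda_{j,k+1})}
\frac{\|x-\mu_j\|}{\|(I-\Pi_{jk})(x-\mu_j)\|}.
\]
Let $U$ be a bounded open set whose closure misses $S$. For large $j$ we have
$\psi_j=u(\cdot\,;\theta_j)$ on $U$, so $g_{jk}\to-k/p$ uniformly on $U$. Since
$\liminf P_j(U)\ge P(U)$, it follows that $\limsup\int g_{jk}\,dP_j\le1-k/p-P(U)$.
Letting $U$ exhaust $\R^p\setminus S$, we get
$\limsup\int g_{jk}\,dP_j\le P(S)-k/p<0$.
\end{proof}

We need two further facts. For a unit vector $a$ and $\Lambda\in\cS$ let
$a(t)=e^{-t\Lambda}a/\|e^{-t\Lambda}a\|$. Differentiation gives
\begin{equation}\label{flow}
a'(t)=-\bigl(I-a(t)a(t)^\top\bigr)\Lambda a(t),\qquad
\frac d{dt}\an{\Lambda,M(a(t))}=-2\|a'(t)\|^2 .
\end{equation}
Thus $\|a'(t)\|\le\|\Lambda\|$, and $a'(t)=0$ exactly when $a(t)$ is an eigenvector of
$\Lambda$.

Next, let $P$ be atomless, symmetric about $0$, and not carried by a line. Then
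\begin{equation}\label{symm}
\int u(x;\mu,L)\,dP=0\quad\Longrightarrow\quad\mu=0 .
\end{equation}
Indeed, the function $\mu\mapsto\int(\|e^{-L}(x-\mu)\|-\|e^{-L}x\|)\,dP$ is even and
strictly convex \cite{MD87}, and its gradient is $-e^{-L}\int u\,dP$.

\section{Existence of relaxed solutions}\label{sec:exist}
\begin{theo}\label{exist}
Every probability measure $P$ on $\R^p$ satisfying \eqref{T} has a relaxed solution.
If $P$ is also atomless, then it has an exact solution.
\end{theo}
\begin{proof}
Choose $R_1>0$ with $P(\|x\|\ge R_1-1)<1/(2p+1)$. By Lemma \ref{shape}, applied with
$P_j=P$, there exist $R_2>0$ and $\eps_0\in(0,1]$ such that
\begin{equation}\label{inward}
\Bigl\langle L,\int M(\psi)\,dP\Bigr\rangle<0
\end{equation}
whenever $\|\mu\|\le R_1$, $\|L\|\ge R_2$, and $\psi$ is an $\eps_0$-sign at $(\mu,L)$.
Let $K=\{\|\mu\|\le R_1\}\times\{\|L\|\le R_2\}$, and let $\pi$ be the nearest point
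projection of $\R^p\times\cS$ onto this compact convex set.

Fix $\eps\in(0,\eps_0]$ and put
$\psi_\eps(x;\theta)=\min(1,\|x-\mu\|/\eps)\,u(x;\theta)$. This is an $\eps_0$-sign at
$\theta$, and it is continuous in $(x,\theta)$. Hence the map
\[
H(\theta)=(H_1(\theta),H_2(\theta))=
\Bigl(e^L\!\int\psi_\eps(x;\theta)\,dP,\ \int M(\psi_\eps(x;\theta))\,dP\Bigr)
\]
is continuous. By Brouwer's theorem, the self-map $\theta\mapsto\pi(\theta+H(\theta))$
of $K$ has a fixed point $\theta_\eps=(\mu,L)$. At this point $H_1=s\mu$ and $H_2=tL$,
where $s,t\ge0$, $s=0$ unless $\|\mu\|=R_1$, and $t=0$ unless $\|L\|=R_2$.

If $t>0$ then $\an{L,H_2}>0$, contrary to \eqref{inward}. Therefore $H_2=0$. If $s>0$
then $(e^L\mu)^\top\int\psi_\eps\,dP=\mu^\top H_1>0$. This contradicts Lemma
\ref{loc}, by the choice of $R_1$ and because $H_2=0$. So
\begin{equation}\label{approx}
\int\psi_\eps(x;\theta_\eps)\,dP=0,\qquad\int M(\psi_\eps(x;\theta_\eps))\,dP=0 .
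\end{equation}

The set $K$ does not depend on $\eps$. Take a sequence $\eps\to0$ along which
$\theta_\eps$ converges to some $\theta^*=(\mu^*,L^*)$, and
$\psi_\eps(\mu^*;\theta_\eps)$ converges to some $v$ with $\|v\|\le1$. For
$x\ne\mu^*$ we have $\psi_\eps(x;\theta_\eps)\to u(x;\theta^*)$. Dominated convergence
in \eqref{approx} gives $F_P(\theta^*)+P(\{\mu^*\})(v,M(v))=0$. Thus $\theta^*$ is a
relaxed solution. It is exact if $P$ has no atoms.
\end{proof}

\begin{corol}\label{cor}
Every distribution with a density has an exact solution. Every sample of $n>2p$
points in general position has a relaxed solution.
\end{corol}
\begin{proof}
A density gives no mass to proper affine subspaces. For a sample in general position,
a $k$-dimensional affine subspace has mass at most $(k+1)/n\le2k/n<k/p$.
\end{proof}

Condition \eqref{T} is sharp for each $k$. Let $S$ be a linear subspace of dimension
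$k$, and let $P$ be the mixture of the standard Gaussian measures on $S$ and on $\R^p$,
with weights $k/p$ and $1-k/p$. Then $P$ is atomless, $P(S)=k/p$, and \eqref{T} holds
for every other subspace. By \eqref{symm} a solution must have $\mu=0$. If $\Pi$ is the
orthogonal projection onto $e^{-L}S$, then $\int\|\Pi u\|^2dP>k/p$, which contradicts
\eqref{HR}.

A lower bound on $n$ is also needed in Corollary \ref{cor}. Let $p$ be odd, and let
$n=p+2$ distinct points be in convex position. Suppose that they have a relaxed
solution, with signs $u_1,\dots,u_n$. Then $\sum u_i=0$ and $\sum u_iu_i^\top=cI$ for
some $c>0$. So there is a unit vector $y\in\R^n$ such that the matrix with rows
$(c^{-1/2}u_i^\top,n^{-1/2},y_i)$ is orthogonal. If all $\|u_i\|=1$, then the $|y_i|$
are equal and $\sum y_i=0$, which is impossible for odd $n$. Hence $\|u_i\|<1$ and
$\mu=x_i$ for some $i$, and $|y_j|<|y_i|$ for $j\ne i$. In the relation
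$\sum_{j\ne i}(y_j-y_i)u_j=0$ all coefficients then have the same sign. So $x_i$ lies
in the convex hull of the other points, a contradiction.

\section{Exact solutions for large random samples}\label{sec:random}
Denote by $Z(P)$ the set of exact solutions for $P$.

\begin{theo}\label{limit}
Let $P$ be atomless and satisfy \eqref{T}. Assume that $P_j\to P$ weakly, and that
$\theta_j$ is a classical or a relaxed solution for $P_j$. Then the sequence $\theta_j$
is bounded, and all its limit points lie in $Z(P)$. In particular $Z(P)$ is compact.
\end{theo}
\begin{proof}
The measures $P_j$ are tight and $P$ is atomless, so $P_j(\{\mu_j\})\to0$. Hence
$F_{P_j}(\theta_j)\to0$. If $\|\mu_j\|\to\infty$ along a subsequence, then Lemma
\ref{loc} for $P_j$ and $\psi=u(\cdot\,;\theta_j)$ gives $0\le-1/p$ in the limit. So
$\mu_j$ is bounded. Lemma \ref{shape} now shows that $L_j$ is bounded. If
$\theta_j\to\theta$ along a subsequence, then $u(\cdot\,;\theta_j)\to u(\cdot\,;\theta)$
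locally uniformly outside the $P$-null set $\{\mu\}$. Therefore $F_P(\theta)=0$.
\end{proof}

Let $x_1,x_2,\dots$ be independent observations from a distribution $P$ with a density.
Almost surely they are in general position and their empirical measures converge
weakly to $P$. Corollary \ref{cor} and Theorem \ref{limit} show that, almost surely,
relaxed solutions exist for all $n>2p$, and their largest distance from $Z(P)$ tends to
zero.

The next proof uses a theorem of Hal\'asz \cite[Theorem 1]{Hal77}. Let
$b_1,\dots,b_m\in\R^p$ and $\beta>0$. Assume that for every unit vector $a$ at least
$\beta m$ of the $b_j$ satisfy $|a^\top b_j|\ge1$. If $\sigma_j=\pm1$ are independent
fair signs, then $\sum\sigma_jb_j$ lies in any given open ball of radius $1$ with
probability at most $C(\beta,p)\,m^{-p/2}$.

\begin{theo}\label{whp}
Let $P$ have a density that is bounded away from zero on each compact set. Assume that
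$p\ge3$, or that $p=2$ and the set $Z_1=\{\mu:(\mu,L)\in Z(P)\text{ for some }L\}$ has
Lebesgue measure zero. Then, with probability tending to one, every relaxed solution for
$x_1,\dots,x_n$ is exact. In particular, with probability tending to one the sample has
an exact solution.
\end{theo}
\begin{proof}
Choose $R$ such that $Z(P)$ lies in the interior of $\{\|\mu\|\le R,\ \|L\|\le R\}$.
Below, $c$ and $C$ denote positive constants depending only on $P$ and $R$. For
$\|y\|\le R$ let $E_y$ be the event that some $L\in\cS$ with $\|L\|\le R$ satisfies both
\begin{align}
\Bigl\|\sum_{j<n}u(x_j;y,L)\Bigr\|&\le1,\label{e1}\\
\Bigl\|\sum_{j<n}M(u(x_j;y,L))\Bigr\|&\le1.\label{e2}
\end{align}
We claim that
\begin{equation}\label{claim}
\Pr(E_y)\le Cn^{-p/2}\qquad\text{for }\|y\|\le R .
\end{equation}

Assume the claim. For $\eps>0$ let $A_\eps$ be the set of points $\|y\|\le R$ within
distance $\eps$ of $Z_1$. With probability $1-o(1)$, all relaxed solutions have
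$\mu\in A_\eps$ and $\|L\|\le R$. If such a solution has $\mu=x_n$, then $E_{x_n}$ occurs.
By independence, and a union bound over the $n$ observations, the probability that some
relaxed solution is not exact is at most $Cn^{1-p/2}P(A_\eps)+o(1)$. This tends to zero
for $p\ge3$. For $p=2$ let $n\to\infty$ and then $\eps\to0$; as $Z_1$ is compact,
$P(A_\eps)\to P(Z_1)=0$.

We turn to \eqref{claim}. There is $\alpha>0$, independent of $y$, such that $P$ dominates
$\alpha$ times the uniform distribution on the unit ball about $y$. So we may generate
$x_1,\dots,x_{n-1}$ as follows. Mark each index independently with probability $\alpha$.
For marked $j$ put $x_j=y+\sigma_jz_j$, where $z_j$ is uniform in the unit ball and
$\sigma_j$ is an independent fair sign. Draw the other $x_j$ from the remaining part of $P$.

Fix closed caps $D_0,\dots,D_p$ of the unit sphere, with nonempty interiors, such that any
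$p$ vectors taken from $p$ different caps are linearly independent. Except on an event of
probability at most $Ce^{-cn}$, there are at least $cn$ disjoint $(p+1)$-tuples of marked
indices whose directions $z_j/\|z_j\|$ lie in $D_0,\dots,D_p$, respectively. Assume this,
and condition on everything except the signs $\sigma_j$.

Since $M(-v)=M(v)$, condition \eqref{e2} does not involve the signs. If no $\|L\|\le R$
satisfies it, then $E_y$ does not occur. Otherwise fix one such matrix $L_0$, and put
$a_j=u(x_j;y,L_0)$. Let $L$ be any other. Write the polar decomposition
$e^{-L}e^{L_0}=Oe^{-\Lambda}$, where $O$ is orthogonal, $\Lambda\in\cS$ and
$\|\Lambda\|\le C$. In the notation of \eqref{flow}, $u(x_j;y,L)=Oa_j(1)$. Put
\[
\varphi(t)=\sum_{j<n}\an{\Lambda,M(a_j(t))},\qquad 0\le t\le1 .
\]
By \eqref{e2} for $L_0$ and for $L$, we have $|\varphi(0)|,|\varphi(1)|\le\|\Lambda\|$.

A matrix with $p+1$ eigenvectors, any $p$ of which are linearly independent, is scalar. So
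no nonzero element of $\cS$ has this property. For each of our tuples, the vectors $a_j(t)$
are, up to sign, the normalized images of vectors of $D_0,\dots,D_p$ under a matrix from a
fixed compact set of invertible matrices. By \eqref{flow} and compactness, each tuple
contributes at least $c\|\Lambda\|^2$ to $\sum\|a_j'(t)\|^2$. Hence
\[
cn\|\Lambda\|^2\le\varphi(0)-\varphi(1)\le2\|\Lambda\|,\qquad\text{so}\qquad
\|a_j(1)-a_j\|\le\|\Lambda\|\le C/n .
\]
Consequently, if $L$ also satisfies \eqref{e1}, then $\|\sum_{j<n}a_j\|\le C$.

The last sum is a fixed vector plus $\sum_{j\text{ marked}}\sigma_jb_j$, where
$b_j=e^{-L_0}z_j/\|e^{-L_0}z_j\|$. By compactness, for each unit vector $a$, every tuple
contains an index with $|a^\top b_j|\ge c$. Rescale by $1/c$, cover the resulting ball of
radius $C/c$ by boundedly many balls of radius $1$, and apply Hal\'asz's theorem. This
gives \eqref{claim}.
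\end{proof}

\section{Nonexistence of classical solutions}\label{sec:non}
\begin{theo}\label{non}
For every $p\ge2$ and all sufficiently large $n$, there is a nonempty open subset of
$(\R^p)^n$ consisting of samples that have no classical solution.
\end{theo}
\begin{proof}
We place $n-1$ points near the unit sphere with a slightly skewed distribution. The last
point will be too far from their median to serve as the center, and too close to it to have
a consistent unit sign.

\emph{Step 1: a skewed measure.} Let $\omega$ be the uniform probability measure on the unit
sphere. Let $h$ be a nonzero harmonic homogeneous polynomial of degree $3$. In $L^2(\omega)$
it is orthogonal to linear functions and to even functions. For small $\delta\ge0$ let
$Q_\delta=(1+\delta h)\,\omega$. This probability measure is atomless, satisfies \eqref{T},
and has $F_{Q_\delta}(0)=0$. Define
\[
T:\cS\to\R^p,\quad T\Lambda=\int x\,(x^\top\Lambda x)\,h\,d\omega,\qquad\qquad
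b(v)=\int(v^\top x)^3h\,d\omega .
\]
Then $v^\top T\,M(v)=b(v)$. The cubes $(v^\top x)^3$ span all cubic forms, so the odd function
$b$ is not identically zero. Fix a unit vector $v_0$ with $b(v_0)>0$. Put $q=(p+2)/2$ and
$\kappa=qb(v_0)/2$.

The function $F_{Q_\delta}$ is smooth near $\theta=0$. For $\|x\|=1$, the derivative of
$u(x;\theta)$ at $0$ in the direction $(\xi,\Lambda)$ is $-(I-xx^\top)(\xi+\Lambda x)$. Using
$\int xx^\top(x^\top\Lambda x)\,d\omega=2\Lambda/(p(p+2))$ for $\Lambda\in\cS$, we find that the
derivative of $F_{Q_\delta}$ at $0$ is
\[
J(\xi,\Lambda)=\Bigl(-\frac{p-1}p\,\xi+\delta T\Lambda,\ \ 2\delta T^*\xi-\frac1q\Lambda\Bigr).
\]
Eliminating $\Lambda$ shows that, for $v\in\R^p$ and $B\in\cS$,
\begin{equation}\label{schur}
J(\xi,\Lambda)=-(v,B)\quad\Longrightarrow\quad A\xi=v+q\delta\,TB,
\qquad A=\frac{p-1}pI-2q\delta^2TT^* .
\end{equation}

We claim that for all small $\delta>0$ the following hold.
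\begin{enumerate}
\item[(a)] $A$ is positive definite and $J$ is invertible.
\item[(b)] $Z(Q_\delta)=\{0\}$.
\item[(c)] $(1+\kappa\delta)\,v_0^\top v<1+q\delta\,b(v)$ for every unit vector $v$.
\end{enumerate}
Part (a) is clear. For (b), first take $\delta=0$. A solution for $\omega$ has $\mu=0$ by
\eqref{symm}. If $L\ne0$, then by \eqref{flow} the function
$t\mapsto\int\an{L,M(u(x;0,tL))}\,d\omega$ is strictly decreasing. It vanishes at $t=0$, hence
not at $t=1$. So $Z(\omega)=\{0\}$. By Theorem \ref{limit}, $Z(Q_\delta)$ lies in any prescribed
neighborhood of $0$ once $\delta$ is small. Also $F_{Q_\delta}\to F_\omega$ in $C^1$ near $0$, and
the derivative of $F_\omega$ at $0$ is invertible. So $F_{Q_\delta}$ is injective on a fixed
neighborhood of $0$, and (b) follows. If (c) fails for some $v$, then $v_0^\top v\ge1-O(\delta)$,
so $b(v)=b(v_0)+O(\delta^{1/2})$. Then $1+\kappa\delta\ge1+2\kappa\delta-O(\delta^{3/2})$, which is
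false for small $\delta$.

Fix such a $\delta$, write $Q=Q_\delta$, and define $y\in\R^p$ by
\begin{equation}\label{defy}
Ay=(1+\kappa\delta)\,v_0 .
\end{equation}

\emph{Step 2: the samples.} Choose points $w_1,w_2,\dots$ on the unit sphere whose empirical
measures converge weakly to $Q$. Put $N=n-1$ and
\[
G_n(\theta)=\frac1N\sum_{j=1}^N\bigl(u(w_j;\theta),\,M(u(w_j;\theta))\bigr).
\]
Then $G_n\to F_Q$ in $C^1$ on $\{\|\mu\|\le\frac12,\ \|L\|\le1\}$. Since $J$ is invertible, for large
$n$ the map $G_n$ has a zero $\theta_n=(\mu_n,L_n)$, with $\theta_n\to0$. Let $\mathcal O_n$ be the
nonempty open set of samples such that
\[
\|x_j-w_j\|<n^{-2}\quad(j\le N),\qquad \|x_n-\mu_n-y/N\|<n^{-2}.
\]
Suppose that for infinitely many $n$ some sample in $\mathcal O_n$ has a classical solution
$\hat\theta_n=(\hat\mu_n,\hat L_n)$. We work along this sequence. The empirical measures of these
samples tend to $Q$, so $\hat\theta_n\to0$ by Theorem \ref{limit} and (b). In particular
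$\hat\mu_n\ne x_j$ for $j\le N$ and large $n$. Hence
\[
\sum_{j=1}^N\bigl(u(x_j;\hat\theta_n),\,M(u(x_j;\hat\theta_n))\bigr)=-(v_n,B_n),
\]
where one of two cases holds:
\begin{enumerate}
\item[(i)] $\hat\mu_n=x_n$, $\|v_n\|\le1$ and $B_n=0$;
\item[(ii)] $\hat\mu_n\ne x_n$, $v_n=u(x_n;\hat\theta_n)$ and $B_n=M(v_n)$.
\end{enumerate}
Replacing each $x_j$ by $w_j$ changes the sum by $O(1/n)$. So
$NG_n(\hat\theta_n)=-(v_n,B_n)+o(1)$. On the other hand, the $C^1$ convergence gives
\[
G_n(\hat\theta_n)=J(\hat\theta_n-\theta_n)+o(\|\hat\theta_n-\theta_n\|).
\]
It follows that $N(\hat\theta_n-\theta_n)$ is bounded. Pass to a subsequence along which the same
case always holds, $N(\hat\theta_n-\theta_n)\to(\xi,\Lambda)$, and $(v_n,B_n)\to(v,B)$. Then
\[
J(\xi,\Lambda)=-(v,B),\qquad N(x_n-\hat\mu_n)\to y-\xi .
\]

\emph{Step 3: the contradiction.} In case (i) we have $\xi=y$, $B=0$ and $\|v\|\le1$. Then
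\eqref{schur} gives $\|Ay\|\le1$, contrary to \eqref{defy}.

In case (ii) we have $\|v\|=1$ and $B=M(v)$. Since $\hat L_n\to0$ and
$e^{-\hat L_n}(x_n-\hat\mu_n)$ is a positive multiple of $v_n$, we have $y-\xi=tv$ for some
$t\ge0$. By \eqref{schur} and \eqref{defy},
\[
(1+\kappa\delta)\,v_0=v+q\delta\,T\,M(v)+tAv .
\]
Take the inner product with $v$ and use (a). This gives
$(1+\kappa\delta)\,v_0^\top v\ge1+q\delta\,b(v)$, contrary to (c). Hence for all large $n$ no sample
in $\mathcal O_n$ has a classical solution.
\end{proof}

An open set of samples contains samples in general position. So Theorem \ref{non} and Corollary
\ref{cor} together answer Problem \ref{problem}. Moreover, if $P$ has an everywhere positive
density, for instance a normal one, then for every large $n$ the classical estimator fails to
exist with positive probability. On this event a relaxed solution still exists almost surely, and
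it is centered at an observation.

We do not know whether the hypothesis on $Z_1$ in Theorem \ref{whp} is needed for $p=2$. It also
remains to decide for which $n$ in the range $p+2\le n\le2p$ every sample in general position has a
relaxed solution.

\end{document}
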